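\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GAdv}{$g$-\textsc{Adv-Comp}}
\newcommand{\RAdv}{$\rho$-\textsc{Adv-Comp}}
\newcommand{\RNoisy}{$\rho$-\textsc{Noisy-Comp}}
\newcommand{\SNoisy}{$\sigma$-\textsc{Noisy-Load}}
\allowdisplaybreaks

\title{Balanced Allocations with Noise:\\ Leading Constants and Arbitrary Noise Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{Two-Choice} process, each of $m$ balls samples two of $n$ bins and joins the lighter one. Suppose an adversary decides every comparison between loads that differ by at most $g$. Los and Sauerwald showed that for $g\ge2$ the worst-case gap between the maximum and the average load is $\Theta(g+\frac{g}{\log g}\log\log n)$.

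We determine the leading constant. For all $g\ge0$ and all large $m$, the worst-case gap is $\log_{\lambda}\log n\pm O(g+1)$, where $\lambda>1$ solves $\lambda^{g+1}=\lambda^g+1$. If $k\ge1$ is fixed and $g^{k-1}\ll\log n\ll g^k$, it is $(k+\frac12+o(1))g$. Together these results give the gap up to a factor $1+o(1)$ for all $g$ outside the windows $g=\Theta((\log n)^{1/k})$.

We also determine the order of the gap when a comparison at load difference $\delta$ is correct with probability $\rho(\delta)$, for every non-decreasing $\rho$ that eventually exceeds $1/2$. This answers a question of Los and Sauerwald. For their Gaussian model with parameter $\sigma\ge1$ the gap is $\Theta((\sigma^2\log n)^{1/3})$, and the leading constant is $3^{1/3}$ when $\sigma=o(\log n)$.
\end{abstract}

\section{Introduction}

\subsubsection*{Motivation}
We allocate $m$ balls one at a time into $n$ bins and study the \emph{gap}, which is the maximum load minus $m/n$. The \textsc{Two-Choice} process sends each ball to the lighter of two random bins. Its gap is $\log_2\log n\pm O(1)$ with high probability. This was shown by Azar, Broder, Karlin and Upfal~\cite{ABKU} for $m=n$, and by Berenbrink, Czumaj, Steger and V\"ocking~\cite{BCSV} for $m\ge n$.

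Los and Sauerwald~\cite{LS} asked what happens when comparisons can be wrong. In their \GAdv\ setting, an adaptive adversary decides all comparisons at load difference at most $g$. Their main theorem gives the worst-case gap as $\Theta(g+\frac g{\log g}\log\log n)$, with constants in the upper and lower bounds that are many orders of magnitude apart.

They also introduced the \RNoisy\ process, in which a comparison at difference $\delta$ is correct with probability $\rho(\delta)$. Here even the order of the gap was left open, both for general $\rho$ and for the \SNoisy\ process, which has $\rho(\delta)=1-\frac12e^{-(\delta/\sigma)^2}$. We address two questions:
\begin{enumerate}
\item What replaces the sharp formula $\log_2\log n$ in the presence of the adversary?
\item How does the gap depend on an arbitrary noise function $\rho$?
\end{enumerate}

\subsubsection*{Further Related Work}
Constant $\rho$ gives the $(1+\beta)$-process, which Peres, Talwar and Wieder~\cite{PTW} analyzed with the hyperbolic cosine potential. Their drift theorem was sharpened in~\cite{LSdrift}. The $O(g+\log n)$ bound of~\cite{LS} combines this potential with a linear and a quadratic one, following~\cite{LSS}. Talwar and Wieder~\cite{TW} treated the noiseless heavily loaded case by starting a layered induction from a coarse bound at an earlier time, and we follow that plan.

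Growth rates of Fibonacci-type recurrences also govern V\"ocking's asymmetric process~\cite{V}. Comparison errors in queueing systems are studied in~\cite{BMV}, and monotone randomized comparison rules on graphs in~\cite{O}. We know of no earlier improvement on the bounds of~\cite{LS} for \GAdv\ or \SNoisy.

\subsubsection*{Our Contribution}
Let $\lambda_g>1$ solve $\lambda^{g+1}=\lambda^g+1$. Thus $\lambda_0=2$, $\lambda_1$ is the golden ratio, and $\log\lambda_g\sim(\log g)/g$ as $g\to\infty$. The adversary that reverses every comparison it controls is called $g$-\textsc{Bounded}. The one that tosses fair coins is called $g$-\textsc{Myopic-Comp}.

\begin{thm}\label{thm:g}
There is a constant $C$ such that for every integer $g\ge0$, each of the following holds with probability at least $1-2n^{-2}$.
\begin{itemize}
\item[(i)] In \GAdv, for any $m\ge0$, we have $\Gap(m)\le\log_{\lambda_g}\log n+C(g+1)$.
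\item[(ii)] For $g$-\textsc{Bounded} and $g$-\textsc{Myopic-Comp}, and any $m\ge Cn(g+1)$, we have $\Gap(m)\ge\log_{\lambda_g}\log n-C(g+1)$.
\end{itemize}
\end{thm}

For $g=0$ this is the result of~\cite{BCSV}. The error term is of lower order whenever $g=(\log n)^{o(1)}$. For larger $g$ the worst-case gap follows a staircase.

\begin{thm}\label{thm:stairs}
Fix an integer $k\ge1$ and $\eps>0$, and consider \GAdv\ with $g=g(n)\to\infty$.
\begin{itemize}
\item[(i)] If $g^k=\omega(\log n)$, then for any adversary and any $m\ge0$, we have $\Gap(m)\le(k+\frac12+\eps)g$ with probability at least $1-n^{-2}$.
\item[(ii)] If $g^{k-1}=o(\log n)$, then for any $m\ge C(k,\eps)\,ng$, some adversary achieves $\Gap(m)\ge(k+\frac12-\eps)g$ with probability $1-o(1)$.
\end{itemize}
\end{thm}

For example, the worst-case gap is $(\frac32+o(1))g$ for $g\gg\log n$, and $(\frac52+o(1))g$ for $\sqrt{\log n}\ll g\ll\log n$.

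Theorem~\ref{thm:g} is a special case of a general result. A \emph{noise function} is a non-decreasing $\rho:\{1,2,\dots\}\to[0,1]$ that exceeds $1/2$ somewhere. It may depend on $n$. In the setting \RAdv, a comparison at difference $\delta$ is correct with probability \emph{at least} $\rho(\delta)$. Put
\[
b(\delta):=2\rho(\delta)-1,\qquad b(0):=-1,\qquad \psi(\delta):=-\log\big(1-\max\{b(\delta),0\}\big)\in[0,\infty].
\]
Define $a_k:=0$ for $k<0$, $a_0:=1$, and for $k\ge0$,
\begin{equation}\label{eq:rec}
a_{k+1}:=a_k+s_k,\qquad s_k:=\min_{\delta\ge0}\big(a_{k-\delta}+\psi(\delta)\big).
\end{equation}
Informally, $e^{-a_k}$ is the fraction of bins at height $k$. We use three derived quantities:
\begin{gather*}
H:=\min\{k:a_k\ge\log n\},\qquad R_k:=\sum_{j=0}^{k-1}\frac{\log(2+s_j)}{1+s_j},\\
W:=\min\{w\ge1:\bar b(w)\ge0\},\quad\text{where}\quad\bar b(w):=\sum_{j=1}^n\frac{2j-1}{n^2}\,b(\lceil jw/n\rceil).
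\end{gather*}
The integer $W$ measures the spread caused by comparisons that are worse than a coin toss. It equals $1$ if $\rho\ge1/2$.

\begin{thm}\label{thm:gen}
There is a constant $C$ such that for every noise function $\rho$ and every $k\ge1$:
\begin{itemize}
\item[(i)] In \RAdv, for any $m\ge0$,
\[\Pr[\Gap(m)\ge k+C(R_k+W)]\le ne^{-a_k}+n^{-2}.\]
\item[(ii)] In \RNoisy, for any $m\ge CnR_k$,
\[\Pr[\Gap(m)\le k-CR_k]\le2\exp(-ne^{-a_k}/4)+n^{-2}.\]
\end{itemize}
\end{thm}

\begin{thm}\label{thm:order}
There are constants $C,c>0$ such that for every noise function $\rho$, each of the following holds with probability at least $1-n^{-1}$.
\begin{itemize}
\item[(i)] In \RAdv, for any $m\ge0$, we have $\Gap(m)\le C(H+W)$.
\item[(ii)] In \RNoisy, for a suitable $m=m(\rho,n)$, we have $\Gap(m)\ge c(H+W)$.
\end{itemize}
\end{thm}

If comparisons at distances of order $H$ are almost always correct, the gap is $(1+o(1))H$ for all large $m$ (Corollary~\ref{cor:sharp}). Table~\ref{tab} compares our bounds with the earlier ones.

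\subsubsection*{Our Techniques}
We apply the hyperbolic cosine potential to the difference between the load vector and its projection onto a permutohedron. This potential has negative drift whenever it is large, so there is no need to separate good steps from bad ones as in~\cite{LS}. The idea of steering towards a convex set through the nearest point is Blackwell's~\cite{B}.

We then dominate the heavy bins by independent Markov chains whose reference level rises at half the speed of the average load. This makes the loss per layer independent of the length of the time window. The remaining losses add up to $R_k$.

The constant $\frac32$ has the following origin. If two loads differ by more than $2g$, then every third bin is compared correctly with at least one of them, so their difference has no positive drift. A bin can gain on the average only while half of all bins are at most $g$ below it. The other half are essentially at most $2g$ below it, so it is at most about $\frac32g$ above the average.

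\subsubsection*{Organization}
Sections~\ref{sec:settings} and~\ref{sec:prelim} give the settings and preliminaries. Section~\ref{sec:coarse} proves a coarse upper bound, which Sections~\ref{sec:layer} and~\ref{sec:stairs} refine. Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:solve} solves~\eqref{eq:rec} in special cases, and Section~\ref{sec:concl} lists what remains open.

\section{Our Settings}\label{sec:settings}

The bins start empty. In each step two bins are sampled independently and uniformly, and one of them receives a ball.

\textbf{Settings.} In \RAdv, the choice is made by an adversary who sees the history and the samples, and who may randomize. If the two loads differ by $\delta\ge1$, the lighter bin must be chosen with conditional probability at least $\rho(\delta)$. Ties are broken arbitrarily. The setting \GAdv\ is the case $\rho(\delta)=\one_{\delta>g}$.

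\textbf{Processes.} The instance in which this probability is exactly $\rho(\delta)$ is \RNoisy. Both $g$-\textsc{Bounded} and $g$-\textsc{Myopic-Comp} have $\rho(\delta)=1$ for $\delta>g$. For $\delta\le g$ they have $\rho(\delta)=0$ and $\rho(\delta)=\frac12$, respectively.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\textbf{Setting/Process}&\textbf{Range}&\textbf{Gap in~\cite{LS}}&\textbf{This work}\\\hline
\GAdv&$2\le g\le\log n$&$\Theta(\frac g{\log g}\log\log n)$&$\log_{\lambda_g}\log n\pm O(g)$\\
\GAdv&$g^{k-1}\ll\log n\ll g^k$&$\Theta(g)$&$(k+\frac12+o(1))g$\\
\RNoisy&every $\rho$&open&$\Theta(H+W)$\\
\SNoisy&$\sigma\ge32$&$O(\sigma\sqrt{\log n}\,\log(n\sigma))$&$\Theta((\sigma^2\log n)^{1/3})$\\
&&$\Omega(\min\{\sigma^{4/5},\sigma^{2/5}\sqrt{\log n}\})$&\\\hline
\end{tabular}
\caption{Upper bounds hold for all $m$. The theorems specify the range of $m$ for each lower bound.}\label{tab}
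\end{table}

\section{Notation and Preliminaries}\label{sec:prelim}

Logarithms are natural, $u^\pm:=\max\{\pm u,0\}$, and $n$ is sufficiently large. Constants never depend on $\rho$, $g$, $m$ or $n$. In the proof of Theorem~\ref{thm:stairs} they may depend on $k$ and $\eps$.

Let $x^t$ be the load vector after $t$ steps and $y_i^t:=x_i^t-t/n$, so that $\Gap(t)=\max_iy_i^t$. Condition on the history $\mathfrak F^t$. Let $q_i\le2/n$ be the probability that bin $i$ receives the next ball. Let $(1+\chi_{ij})/2$ be this probability given that $\{i,j\}$ is sampled, for $j\ne i$, and put $\chi_{ii}:=0$. Then $\chi_{ij}=-\chi_{ji}$, and $\chi_{ij}\le-b(y_i-y_j)$ if $y_i>y_j$. For every bin $i$ and every set $S$ of bins,
\begin{equation}\label{eq:chi}
nq_i-1=\frac1n\sum_j\chi_{ij},\qquad\sum_{i\in S}q_i=\frac{|S|}n+\frac1{n^2}\sum_{i\in S,\,j\notin S}\chi_{ij}.
\end{equation}

The sequence $(s_k)$ is non-decreasing, and
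\begin{equation}\label{eq:s}
\min\{1,\psi(k+1)\}\le s_k\le\min\{a_k,\psi(k+1)\}.
\end{equation}
Hence $\log_2\log n\le H<\infty$, and $(a_k)_{k\ge0}$ is convex. In particular,
\begin{equation}\label{eq:convex}
a_k-1\ge\frac kH(\log n-1)\quad(k\ge H),\qquad a_k-1\le\frac{k\log n}{H-1}\quad(0\le k<H).
\end{equation}
The function $\log(2+s)/(1+s)$ is decreasing and $s_0\le1$, so $\frac12\le R_k\le k$. For the same reason, if $K$ is the first index at which $s_K$ reaches a given constant (possibly $K=\infty$), then
\begin{equation}\label{eq:K}
\min\{k,K+1\}=O(R_k).
\end{equation}

We can write $\bar b(w)=\E\,b(X_w)$, where $X_w\in\{1,\dots,w\}$ has distribution function $F_w(d)=\min\{1,\lfloor dn/w\rfloor/n\}^2$ at integers $d\ge0$. So $\bar b$ is non-decreasing and $W<\infty$. We have $F_w(d)=0$ for $d<w/n$, and
\begin{equation}\label{eq:F}
\min\{1,d/(2w)\}^2\le F_w(d)\le\min\{1,d/w\}^2\qquad\text{for }d\ge w/n.
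\end{equation}

\begin{lem}\label{lem:bbar}
(i) If $\psi(d)\ge1$, then $\bar b(4d)\ge\frac12$, and so $W\le4d$. (ii) If $d\ge W$, then $\bar b(2d)\ge\frac34b(d)$.
\end{lem}
\begin{proof}
For (i), $\bar b(4d)\ge-\frac1{16}+\frac{15}{16}(1-e^{-1})\ge\frac12$. For (ii), let
\[S(w):=\E(b(d)-b(X_w))^+=\sum_{1\le j<d}(b(j+1)-b(j))F_w(j).\]
Then $S(d)=b(d)-\bar b(d)\le b(d)$. Since $F_{2d}(j)\le F_d(j)/4$ for $j\le d$, we get $\bar b(2d)\ge b(d)-S(2d)\ge\frac34b(d)$.
\end{proof}

Besides standard concentration inequalities, we use two known facts, and only in Proposition~\ref{pro:weak}.

\begin{lem}[{\cite[Section 3]{PTW}, \cite[Appendix A]{LS}}]\label{lem:known}
(i) Suppose that for all histories and all $k$, a process allocates to one of its $k$ heaviest bins with probability at least $p_1+\dots+p_k$, where $p$ is a fixed probability vector. Then its gap stochastically dominates that of the process which allocates to the $i$-th heaviest bin with probability $p_i$.

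(ii) If $nT\ge n\log n$ balls are placed independently and uniformly, then the gap is at least $\frac1{10}\sqrt{T\log n}$ with probability at least $1-n^{-2}$.
\end{lem}

\section{Warm-Up: A Coarse Upper Bound for \RAdv}\label{sec:coarse}

\subsection{Drift and Concentration}
The first lemma is a version of the drift theorems of~\cite{PTW,LSdrift}. We include a short proof.

\begin{lem}\label{lem:drift}
Let $v_1\ge\dots\ge v_n$ have sum zero, and let $\theta\in(0,\frac12]$ and $\beta\in[-1,1]$. Let $I$ be a random index with distribution $q$, where $\max_iq_i\le2/n$ and
\begin{equation}\label{eq:cut}
\sum_{i\le k}q_i\le\frac kn-\beta\,\frac{k(n-k)}{n^2}\qquad\text{whenever }v_k>v_{k+1}.
\end{equation}
Put $\Gamma:=\sum_i\cosh(\theta v_i)$ and $\xi:=\sum_i\cosh(\theta(v_i+\one_{I=i}-\frac1n))-\Gamma$. Then:
\begin{itemize}
\item[(i)] $\E\xi\le-\frac{\theta\beta}{12n}(\Gamma-2n)$ if $\theta\le\beta/36$;
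\item[(ii)] $\E\xi\le(\theta\beta^-+3\theta^2)\Gamma/n$;
\item[(iii)] $\E\xi^{10}=O\big(\frac1n\sum_i\cosh(10\theta v_i)\big)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $S_i:=\sinh(\theta v_i)$ and $\Sigma:=\sum_{i<j}(S_i-S_j)=\sum_{k<n}k(n-k)(S_k-S_{k+1})$. We have $\E(\one_{I=i}-\frac1n)^2\le3/n$. Taylor's theorem, summation by parts and~\eqref{eq:cut} give
\[
\E\xi\le\theta\sum_i\Big(q_i-\frac1n\Big)S_i+\frac{3\theta^2}n\Gamma\le-\frac{\theta\beta}{n^2}\Sigma+\frac{3\theta^2}n\Gamma.
\]
Since $0\le\Sigma\le n\Gamma$, this proves (ii).

For (i) it suffices to show $\Sigma\ge\frac n6(\Gamma-n)$. Let $\mu$ be a median of the numbers $\theta v_i$. By symmetry assume $\mu\ge0$, and put $M:=\sum_i|S_i-\sinh\mu|$. A median minimizes the sum of distances, so $\Sigma\ge nM/2$. If $\mu>0$, then
\[\sinh\mu-\sinh u\ge(\mu-u)\frac{\sinh\mu}{2\mu}\qquad\text{for all }u\le\mu.\]
This is immediate for $u\in[-\mu,0]$, and otherwise follows since $(\sinh u)/u$ increases with $|u|$. As $\sum_i(\mu-\theta v_i)^+\ge n\mu$, we obtain $M\ge\frac n2\sinh\mu$, which also holds for $\mu=0$. Thus $\Gamma-n\le\sum_i|S_i|\le3M$, as required.

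For (iii), use $|\xi|\le\cosh(\theta v_I)+\Gamma/n$, Jensen's inequality and $\cosh^{10}u\le\cosh(10u)$.
\end{proof}

\begin{lem}\label{lem:conc}
Let $\gamma,B>0$ be constants, and let $(Z^t)$ be adapted with $Z^0\le Bn$ and $Z^{t+1}\le Z^t+\xi^t$. Suppose that $\E[\xi^t\mid\mathfrak F^t]\le-\frac\gamma n(Z^t-Bn)$ and $\E(\xi^t)^{10}=O(1)$, uniformly in $t$. Then $\Pr[Z^t>(B+1)n]\le n^{-4}$ for every $t$.
\end{lem}
\begin{proof}
Let $X^t:=(Z^t-Bn)^+$ and $M_t:=\E(X^t)^{10}$. By Taylor's theorem,
\[(X^{t+1})^{10}\le(X^t)^{10}+10(X^t)^9\xi^t+O\big((X^t)^8(\xi^t)^2+(\xi^t)^{10}\big).\]
H\"older's inequality gives $M_{t+1}\le(1-\frac{10\gamma}n)M_t+O(M_t^{4/5}+1)\le(1-\frac\gamma n)M_t+O(n^4)$. So $M_t=O(n^5)$, and $\Pr[X^t>n]=O(n^{-5})$.
\end{proof}

\subsection{The Projected Potential}
Fix an integer $w\ge1$. Let $z^*\in\mathbb R^n$ be the vector with sum zero and
\[z^*_l-z^*_{l+1}=\frac{8w}{\sqrt{n\min\{l,n-l\}}}\qquad(1\le l<n).\]
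It satisfies $z_i^*=-z^*_{n+1-i}$ and $z_1^*\le12w$. Let $P$ be the set of vectors with sum zero in which any $k$ entries sum to at most $z_1^*+\dots+z_k^*$. Then $0\in P\subseteq[-12w,12w]^n$. Define
\[\Gamma^t_\theta:=\min_{z\in P}\sum_{i=1}^n\cosh\big(\theta(y_i^t-z_i)\big).\]
The description of the minimizer below is classical in isotonic regression~\cite{BBBB}.

\begin{lem}\label{lem:proj}
Consider any step of \RAdv, with the bins labeled so that $y_1\ge\dots\ge y_n$. There is one $z\in P$ that attains the minimum for all $\theta>0$. The vector $v:=y-z$ is non-increasing and satisfies~\eqref{eq:cut} with $\beta=\bar b(w)$.
\end{lem}
\begin{proof}
Let $v_1\ge\dots\ge v_n$ be the slopes of the least concave majorant of $k\mapsto\sum_{i\le k}(y_i-z_i^*)$ on $\{0,\dots,n\}$, and let $z:=y-v$. Call $k$ a \emph{cut} if $v_k>v_{k+1}$. Then
\begin{equation}\label{eq:prefix}
\sum_{i\le k}z_i\le\sum_{i\le k}z_i^*\quad\text{for all $k$, with equality at cuts and at }k=n.
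\end{equation}
At a cut this gives $z_k\ge z_k^*>z_{k+1}^*\ge z_{k+1}$. Elsewhere $z_k-z_{k+1}=y_k-y_{k+1}\ge0$. So $z$ is sorted and lies in $P$. For $f(u):=\cosh(\theta u)$ and $z'\in P$, convexity and summation by parts give
\[\sum_if(y_i-z_i')-\sum_if(v_i)\ge\sum_{k<n}\big(f'(v_k)-f'(v_{k+1})\big)\sum_{i\le k}(z_i-z_i')\ge0.\]
Hence $z$ is a minimizer.

Now fix a cut $k$ and an integer $d\ge0$. We claim that at most $F_w(d)\,k(n-k)$ pairs $i\le k<j$ have $z_i-z_j\le d$. By symmetry assume $k\le n/2$. There are no such pairs if $d<w/n$, because $z_k-z_{k+1}\ge z_k^*-z_{k+1}^*\ge w/n$.

In general there are at most $n_1n_2$ such pairs, where $n_1:=|\{i\le k:z_i-z_{k+1}\le d\}|$ and $n_2:=|\{j>k:z_k-z_j\le d\}|$. Suppose both are positive. By~\eqref{eq:prefix},
\[
d\ge\frac1{n_1}\sum_{i=k-n_1+1}^k(z_i^*-z_{k+1}^*)\ge\frac{4wn_1}{\sqrt{nk}},\qquad
d\ge\frac1{n_2}\sum_{j=k+1}^{k+n_2}(z_k^*-z_j^*)\ge\frac{4wn_2}{\sqrt{n(k+n_2)}}.
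\]
Put $\eta:=d/(4w)$. Then $n_1\le\min\{k,\eta\sqrt{nk}\}$. Also $n_2\le\eta\sqrt{2nk}$ if $n_2\le k$, and $n_2\le2\eta^2n$ otherwise. In both cases $n_1n_2\le2\eta^2nk\le(\frac d{2w})^2k(n-k)$. The claim follows from~\eqref{eq:F}.

Since $y_i-y_j\ge z_i-z_j$ for $i<j$, the load difference of a uniform pair $i\le k<j$ stochastically dominates $X_w$. The average of $b(y_i-y_j)$ over these pairs is therefore at least $\bar b(w)$, and~\eqref{eq:chi} gives~\eqref{eq:cut}.
\end{proof}

\begin{thm}\label{thm:coarse}
Consider \RAdv, integers $w,d\ge1$ and any step $t\ge0$.
\begin{itemize}
\item[(i)] If $\bar b(w)>0$, then $\max_i|y_i^t|\le12w+180(\log n)/\bar b(w)$ with probability at least $1-n^{-3}$.
\item[(ii)] If $w\ge2\log n$ and $T(\bar b(w)^-+\frac{\log n}w)\le w$, then $\max_{s\le nT}\max_i|y_i^s|\le20w$ with probability at least $1-n^{-3}$.
\item[(iii)] If $\psi(d)\ge1$, then $\sum_i\exp\big((|y_i^t|-48d)/720\big)\le6n$ with probability at least $1-n^{-4}$.
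\end{itemize}
\end{thm}
\begin{proof}
We have $\Gamma_\theta^0=n$. Keeping the minimizer $z$ fixed for one step shows that $\Gamma_\theta^{t+1}\le\Gamma_\theta^t+\xi$, with $\xi$ as in Lemma~\ref{lem:drift}. By Lemma~\ref{lem:proj}, that lemma applies with any $\beta\le\bar b(w)$.

\textit{First statement.} For $\theta\le\bar b(w)/36$, induction gives $\E\Gamma_\theta^t\le2n$. Take $\theta=\bar b(w)/36$ and apply Markov's inequality.

\textit{Second statement.} Take $\theta=(\log n)/w$. Then $\Gamma_\theta^s\exp(-(\theta\bar b(w)^-+3\theta^2)s/n)$ is a non-negative super-martingale, and the exponential factor is at least $n^{-3}$ for $s\le nT$. By the maximal inequality, $\max_{s\le nT}\Gamma_\theta^s\le n^7$ with probability at least $1-n^{-3}$. This gives $|v_i|\le8w$ throughout.

\textit{Third statement.} Take $w=4d$, $\beta=\frac12$ (Lemma~\ref{lem:bbar}) and $\theta=1/720$. Since $\E\Gamma^t_{10\theta}\le2n$, Lemmas~\ref{lem:drift} and~\ref{lem:conc} give $\Gamma_\theta^t\le3n$ with probability at least $1-n^{-4}$.
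\end{proof}

With $w=4(g+1)$, part (i) already contains the $O(g+\log n)$ bound of~\cite{LS}.

\begin{cor}\label{cor:coarse}
If $a_k\ge\log n$, then in \RAdv, for any $m$, we have $\Gap(m)=O(W+k+\log n)$ with probability at least $1-n^{-3}$.
\end{cor}
\begin{proof}
By~\eqref{eq:s}, $\psi(k)\ge(\log n-1)/k$. Hence $b(k)=\Omega(\min\{1,(\log n)/k\})$. Apply Lemma~\ref{lem:bbar}(ii) and Theorem~\ref{thm:coarse}(i) with $w=2\max\{W,k\}$.
\end{proof}

\section{Upper Bound for \RAdv: Layered Induction}\label{sec:layer}

\subsection{Comparison with Independent Chains}
Let $h(s):=s-\log(16(1+s))$. For $s\ge12$ we have $s/2\le h(s)\le s$.

\begin{lem}\label{lem:chain}
Consider \RAdv, a real $L>0$ and integers $z_0\ge0$ and $0\le d\le\log^2n$ with $\psi(d+1)\ge1$. Suppose that for every $t$, with probability at least $1-n^{-4}$, at most $ne^{-L}$ bins have $y_i^t\ge z_0$. Let $\phi_d,\phi_{d+1},\ldots\in[12,\frac12\log n]$, and put
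\[U_k:=\sum_{d\le j<k}h(\phi_j),\qquad u_k:=\begin{cases}0&\text{if }k<0,\\\max\{L,U_k-1\}&\text{if }k\ge0.\end{cases}\]
Suppose further that
\begin{equation}\label{eq:sub}
\phi_k\le u_{k-\delta}+\psi(\delta)\qquad\text{for all }k\ge d\text{ and }\delta\ge0.
\end{equation}
Then $\Pr[\Gap(m)\ge z_0+k+1]\le ne^{-U_k}+n^{-3}$ for all $m\ge0$ and $k\ge d$.
\end{lem}
\begin{proof}
\textit{Rounds.} Let $N:=\min\{\lceil\log^3n\rceil,\lceil m/(2n)\rceil\}$. For $0\le r\le N$, put $t_r:=(m-2nr)^+$ and $\ell_r:=\lceil m/n\rceil+z_0-r$. Round $r$ consists of the steps in $(t_{r+1},t_r]$, so the rounds occur in the order $N-1,\dots,0$. During round $r$, a bin of load $\ell_r+k$ has \emph{level} $k$. Levels do not decrease within a round, and they drop by one between rounds.

We have $\ell_r\ge t_r/n+z_0$ for all $r$. Moreover, either $t_N=0$ or $\ell_N\ge t_N/n+\log^3n$. Let $\mathcal G$ be the event that all loads at time $t_N$ are at most $\ell_N$, and that every round ends with at most $ne^{-L}$ bins of non-negative level. By the hypothesis and Theorem~\ref{thm:coarse}(iii), $\Pr[\neg\mathcal G]=O(n^{-4}\log^3n)$.

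\textit{Tokens.} Put $p_k:=(1+\phi_k)e^{-\phi_k}=e^{-h(\phi_k)}/16$. Give each bin a token, at level $d$ at time $t_N$. At the start of each round, a token at level $k$ moves to $\max\{d,k-1\}$. In each step, a token at level $k$ moves to $k+1$ with probability $4p_k/n$, independently of the other tokens.

Let $\pi_{k,r}$ be the probability that a given token has level at least $k$ at time $t_r$, before the next drop. We claim $\pi_{k,r}\le e^{-U_k}$ for $k\ge d$. This is clear if $k=d$ or $r=N$. Inductively,
\[\pi_{k+1,r}\le\pi_{k+2,r+1}+2n\cdot\frac{4p_k}n\,\pi_{k,r}\le e^{-U_{k+2}}+\tfrac12e^{-U_{k+1}}\le e^{-U_{k+1}}.\]
Let $\mathcal G'$ be the event that for all $k\ge d$, every round ends with at most $\max\{ne^{1-U_k},\sqrt n\}$ tokens of level at least $k$. By monotonicity only $O(\log n)$ values of $k$ matter. So Chernoff's bound gives $\Pr[\neg\mathcal G']\le e^{-\Omega(\sqrt n)}$.

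\textit{Coupling.} Call a load vector \emph{regular} if for every $k$, at most $\max\{ne^{-u_k},\sqrt n\}$ bins have level at least $k$. In a regular vector, consider a bin $i$ of level $k\ge d$. Let $\delta\ge0$ be the amount by which its load exceeds that of the $j$-th heaviest bin (zero if it does not). At least $j$ bins have level at least $k-\delta$, so $j\le\sqrt n$ or $e^{u_{k-\delta}}\le n/j$. By $\phi_k\le\frac12\log n$ or by~\eqref{eq:sub}, respectively, bin $i$ wins this comparison with probability at most $e^{-\psi(\delta)}\le\min\{1,e^{-\phi_k}n/j\}$. Therefore
\[q_i\le\frac2n\int_0^1\min\{1,e^{-\phi_k}/x\}\,dx=\frac{2p_k}n.\]

Let $S$ be the set of bins at the same level as their token. The probabilities of moving, summed over all tokens, are at most $1/2$. So for $i\in S$ of level $k$, the event that $i$ is the smallest index in $S$ whose token moves has probability at least $2p_k/n\ge q_i$. These events are disjoint. In a regular step we can thus couple the two systems so that a bin in $S$ receives the ball only if its token moves. In other steps we run them independently.

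On $\mathcal G\cap\mathcal G'$, induction over the steps shows that no bin passes its token and that every load vector is regular. Here we use that the counts at the end of a round bound those within it. On this event, $\Gap(m)\ge z_0+k+1$ forces some token to finish at level at least $k$, which has probability at most $ne^{-U_k}$.
\end{proof}

\subsection{Completing the Proofs of Theorems~\ref{thm:gen}(i) and~\ref{thm:order}(i)}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(i)]
We may assume $a_k\ge\log n$. Let $K$ be the first index with $s_K\ge12$. If $k\le K$, then $\log n\le1+12k$, and the claim follows from Corollary~\ref{cor:coarse} and~\eqref{eq:K}. So let $K<k$. Then $K+1=O(R_k)$ and $\psi(K+1)\ge12$. If $K>\log n$, Theorem~\ref{thm:coarse}(iii) bounds the gap by $O(K)$, and we are done.

Otherwise we use Lemma~\ref{lem:chain} with $d=K$ and $L=12$. Theorem~\ref{thm:coarse}(iii) provides a suitable $z_0=O(K+1)$. We obtain the $\phi_j$ by running~\eqref{eq:rec} at a slightly reduced speed.

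Let $a(\cdot)$ interpolate $(a_j)$ linearly, and put $s(\tau):=a(\tau+1)-a(\tau)$. For $\tau\ge0$, integers $\delta\ge0$ and $x\in[0,1]$, interpolation and convexity give
\begin{equation}\label{eq:interp}
s(\tau)\le a(\tau-\delta)+\psi(\delta),\qquad a(\tau+x)\le a(\tau)+x\,s(\tau).
\end{equation}
Let $D:=K+\lceil a_K\rceil+1=O(K+1)$. Put $\tau_j:=j-D$ for $j\le D+K$, and $\phi_j:=12$ for $K\le j<D+K$. For $j\ge D+K$ put
\[\tau_{j+1}:=\tau_j+\frac{h(s(\tau_j))}{s(\tau_j)},\qquad\phi_j:=\min\{s(\tau_j),\tfrac12\log n\}.\]
All increments of $(\tau_j)$ lie in $[\frac12,1]$. Let $j^*\le\infty$ be the first $j\ge D+K$ with $s(\tau_j)>\frac12\log n$.

We have $U_j-1\ge a(\tau_j)$ for $D\le j\le j^*$. Up to $j=D+K$ this holds because $U_D\ge a_K+1$, and afterwards it follows by induction from~\eqref{eq:interp}. As $a(\tau_j)=0$ for $j<D$, we get $u_j\ge a(\tau_j)$ for all $j\le j^*$.

We now verify~\eqref{eq:sub}. For $K\le j<D+K$, either $\delta\le j$ and $u_{j-\delta}\ge12$, or $\delta>K$ and $\psi(\delta)\ge12$. For $D+K\le j\le j^*$,
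\[u_{j-\delta}+\psi(\delta)\ge a(\tau_j-\delta)+\psi(\delta)\ge s(\tau_j)\ge\phi_j.\]
For $j>j^*$, we use that $\phi_j=\phi_{j^*}$ and that $(u_j)$ is non-decreasing.

Let $J$ be the first index with $\tau_J\ge k$. Each interval $[i,i+1)$ contains at most two of the $\tau_j$, so
\[J-D-\tau_J=\sum_{D+K\le j<J}\frac{\log(16(1+s(\tau_j)))}{s(\tau_j)}\le2\sum_{K\le i<k}\frac{\log(16(1+s_i))}{s_i}=O(R_k).\]
Thus $J\le k+O(R_k)$. If $J\le j^*$, then $U_J\ge a_k$. Otherwise $U_{J+16}\ge16\,h(\frac12\log n)\ge4\log n$. In both cases Lemma~\ref{lem:chain}, applied at level $J+16$, gives the claim.
\end{proof}

Theorem~\ref{thm:order}(i) follows by taking $k=4H$, since $R_k\le k$ and $a_k\ge4\log n-3$ by~\eqref{eq:convex}.

\section{Upper Bound of $(k+\frac12+\eps)g$ for \GAdv}\label{sec:stairs}

We first show that the loads have an exponential tail above $(\frac32+\eps)g$.

\begin{lem}\label{lem:32}
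For every fixed $\eps\in(0,1)$ there are constants $\gamma,C>0$ such that in \GAdv\ with $g\ge C$, for any step $t$, with probability at least $1-n^{-4}$,
\[\sum_i\exp\big(\gamma(y_i^t-(\tfrac32+5\eps)g)\big)\le Cn.\]
\end{lem}
\begin{proof}
Let $f(u):=\int_0^u\min\{1,x^+/(\eps g)\}\,dx$. Then $f'$ takes values in $[0,1]$ and is $\frac1{\eps g}$-Lipschitz, and $u^+-\eps g/2\le f(u)\le uf'(u)$. Put $\alpha:=\frac12(\eps/600)^4$, and define
\[D_i:=\frac1n\sum_jf(y_i-y_j-2g),\qquad V_i:=D_i+\alpha f\big(y_i-(\tfrac32+2\eps)g\big).\]
We write $\Delta$ for the change in one step and take expectations given $\mathfrak F^t$. If bin $I$ receives the ball, then $|\Delta V_i|\le2\cdot\one_{I=i}+2/n$.

\textit{Step 1: the drift of $V_i$.} Fix $i$. Let $\omega_j:=f'(y_i-y_j-2g)$, let $\omega$ be the average of the $\omega_j$, and let $\zeta:=f'(y_i-(\frac32+2\eps)g)$. By Taylor's theorem and~\eqref{eq:chi},
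\[n\,\E\Delta V_i\le\frac1{n^2}\sum_{j,l}\omega_j(\chi_{il}-\chi_{jl})+\alpha\zeta(nq_i-1)+\frac4{\eps g}.\]
If $\omega_j>0$, then $y_i-y_j>2g$, so every $l$ has $\chi_{il}=-1$ or $\chi_{jl}=1$. Every term of the double sum is therefore non-positive, and multiplying it by $\omega_l$ cannot decrease it. Now $\chi_{il}=-1$ whenever $\omega_l>0$, and $\sum_{j,l}\omega_j\omega_l\chi_{jl}=0$ by antisymmetry. Hence
\begin{equation}\label{eq:V}
n\,\E\Delta V_i\le-\omega^2+\alpha\zeta(nq_i-1)+\frac4{\eps g}.
\end{equation}

\textit{Step 2: the drift is negative.} Call $y$ \emph{good} if $\frac1n\sum_jy_j^2\le(100g)^2$. For good $y$,
\begin{equation}\label{eq:omega}
\omega\ge\min\big\{\tfrac12,(D_i/(300g))^2\big\}.
\end{equation}
Indeed, half of the bins have $y_j\le150g$, so $y_i\ge200g$ implies $\omega\ge\frac12$. If $y_i<200g$, then Cauchy--Schwarz gives $D_i\le\frac1n\sum_j\omega_j(y_i-y_j)\le300g\sqrt\omega$.

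Suppose $y$ is good and $V_i\ge2\alpha\eps g$. We claim that $n\,\E\Delta V_i\le-c$ for some $c=c(\eps)\in(0,1)$, provided $g$ is large.

\textbf{Case 1 [$D_i>\eps g/2$]:} By~\eqref{eq:omega}, $\omega^2\ge2\alpha$. So the first two terms in~\eqref{eq:V} sum to at most $-\alpha$.

\textbf{Case 2 [$D_i\le\eps g/2$]:} Let $p$ be the fraction of bins $j$ with $y_i-y_j>g$. Then
\[y_i=\frac1n\sum_j(y_i-y_j)\le g+pg+D_i+\frac{\eps g}2\le(1+p+\eps)g.\]
So $\zeta>0$ implies $p\ge\frac12+\eps$, and thus $nq_i-1\le1-2p\le-2\eps$. The first two terms in~\eqref{eq:V} therefore sum to at most $-\omega^2-2\alpha\eps\zeta$. As $V_i\ge2\alpha\eps g$, either $\zeta=1$ or $D_i\ge\alpha\eps g$. In the second case $\omega\ge(\alpha\eps/300)^2$. This proves the claim.

\textit{Step 3: an exponential potential.} Let $\Phi_\theta:=\sum_i\Phi_i$ with $\Phi_i:=\exp(\theta(V_i-2\alpha\eps g))$. Let $\Gamma$ be the projected potential with $w=8g$ and parameter $\theta_1:=1/720$. Lemma~\ref{lem:drift}(i) applies to it with $\beta=\frac12$.

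Suppose $y$ is not good. Write $y=z+v$ as in Lemma~\ref{lem:proj}, and let $\nu:=(\frac1n\sum_jv_j^2)^{1/2}$. Since $|z_j|\le96g$, we have $\nu\ge4g$ and
\[V_i\le2|y_i|+\frac1n\sum_j|y_j|\le2|v_i|+73\nu.\]
Both $\frac1n\sum_ie^{\theta_1|v_i|}$ and $e^{\theta_1\nu}$ are at most $2\Gamma/n$, the latter because $\cosh\sqrt x$ is convex. By Jensen's inequality, $\Phi_\theta\le n(2\Gamma/n)^{75\theta/\theta_1}\le2\Gamma$ for $\theta\le\theta_1/75$.

We always have $n\,\E\Delta\Phi_i\le O(\theta)\Phi_i$. If $y$ is good and $\Phi_i\ge1$, Step~2 gives $n\,\E\Delta\Phi_i\le(-c\theta+O(\theta^2))\Phi_i$. The remaining terms $\Phi_i$ sum to at most $n\le\Gamma$ if $y$ is good, and to at most $2\Gamma$ otherwise. So for all $\theta\le\theta_0$, with $\theta_0=\theta_0(\eps)$ small,
\[n\,\E\Delta\Phi_\theta\le-\tfrac12c\theta\,\Phi_\theta+O(\theta)\Gamma.\]
For small $\theta_0$ the drift of $\Gamma$ absorbs the last term. Thus for each fixed $\theta\le\theta_0$, the sum $Z:=\Phi_\theta+\Gamma$ satisfies the drift condition of Lemma~\ref{lem:conc}, and $Z^0\le2n$. In particular, the unconditional expectation of $\Phi_{\theta_0}$ is $O(n)$ at all times.

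Finally take $\theta=\theta_0/10$. Since $|\Delta\Phi_\theta|=O(\Phi_I+\Phi_\theta/n)$, we have $\E(\Delta\Phi_\theta)^{10}=O(\Phi_{\theta_0}/n)$. Together with Lemma~\ref{lem:drift}(iii), this verifies the moment condition of Lemma~\ref{lem:conc}. So $\Phi_\theta=O(n)$ with probability at least $1-n^{-4}$. It remains to note that $V_i-2\alpha\eps g\ge\alpha(y_i-(\frac32+5\eps)g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}(i)]
It suffices to prove the bound $(k+\frac12+O(k\eps))g$ for small fixed $\eps$. If $k=1$ or $g>\log^2n$, this follows directly from Lemma~\ref{lem:32}.

Otherwise, Lemma~\ref{lem:32} lets us use Lemma~\ref{lem:chain} with $d=g$, $z_0=\lceil(\frac32+6\eps)g\rceil$ and $L=\gamma\eps g/2$. Put $B:=g+\lceil\eps g\rceil$, and for $i\ge0$ let
\[\phi_j:=\phi^{(i)}:=\min\{L(\eps g/4)^i,\tfrac12\log n\}\qquad\text{for }g+iB\le j<g+(i+1)B.\]
Condition~\eqref{eq:sub} requires $u_{iB}\ge\phi^{(i)}$. This holds for $i=0$ since $u_0\ge L$. For $i\ge1$ we have $U_{iB}\ge\eps g\,\phi^{(i-1)}/2\ge\phi^{(i)}+1$.

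The first of these inequalities also gives $U_{(k-1)B}=\Omega(\min\{g^k,g\log n\})=\omega(\log n)$. So $\Gap(m)\le z_0+(k-1)B+1$ with probability at least $1-n^{-2}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Layered Induction}
The next lemma follows the lower-bound method of~\cite{ABKU}, also used in~\cite{LS}. We allow short phases, so that the average load grows very little during the induction.

\begin{lem}\label{lem:low}
Let $k_0\le J$ and $\ell$ be integers, and let $(u_j)_{j\le J}$ be non-negative and non-decreasing. Suppose that for $k_0\le j<J$ there are $T_j\in[\frac1n,1]$ with
\begin{equation}\label{eq:super}
u_{j+1}\ge u_j+\min_{\delta\ge0}\big(u_{j-\delta}+\psi(\delta)\big)+\log(16/T_j).
\end{equation}
Run \RNoisy\ from a load vector in which, for each $j\le k_0$, at least $ne^{-u_j}$ bins have load at least $\ell+j$. Then with probability at least $1-2\exp(-ne^{-u_J}/4)$, some bin has load at least $\ell+J$ within $2n\sum_jT_j$ steps.
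\end{lem}
\begin{proof}
Put $N_j:=ne^{-u_j}$. We may assume $N_J\ge1$. Phase $j$ lasts $\lceil nT_j\rceil$ steps, and it succeeds if it ends with at least $N_{j+1}$ bins of load above $\ell+j$.

Assume that the earlier phases succeeded, and let $\delta$ attain the minimum in~\eqref{eq:super}. We have $N_{j+1}\le N_j/16$. So until the target is reached, at least $N_j/2$ bins have load exactly $\ell+j$, and at least $N_{j-\delta}/2$ bins have load in $[\ell+j-\delta,\ell+j]$. If the two samples come from these two sets, a bin of load $\ell+j$ receives the ball with probability at least $e^{-\psi(\delta)}/2$. Each step therefore creates a new bin of load $\ell+j+1$ with probability at least
\[\tfrac18e^{-u_j-u_{j-\delta}-\psi(\delta)}\ge\frac{2N_{j+1}}{nT_j}.\]
By Chernoff's bound, the phase fails with probability at most $e^{-N_{j+1}/4}$. These probabilities sum to at most $\sum_{i\ge0}e^{-16^iN_J/4}\le2e^{-N_J/4}$.
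\end{proof}

We obtain suitable sequences by running~\eqref{eq:rec} at a slightly increased speed.

\begin{lem}\label{lem:fast}
Let $1\le k_0\le J$ and $0=E_{k_0}\le\dots\le E_J$, where $(E_{j+1}-E_j)s_j\ge1+\log(16/T_j)$. Put $u_j:=1$ for $j<k_0$ and $u_j:=a_j+E_js_{j-1}$ for $j\ge k_0$. Then~\eqref{eq:super} holds, and $u_J\le a_{J+\lceil E_J\rceil}$.
\end{lem}
\begin{proof}
Let $j\ge k_0$, choose $\delta$ with $s_j=a_{j-\delta}+\psi(\delta)$, and put $x:=a_{j-\delta}-a_{j-\delta-1}$. Then $s_{j-1}\le a_{j-1-\delta}+\psi(\delta)=s_j-x$ and $u_{j-\delta}\le a_{j-\delta}+E_jx+1$. Hence
\[u_j+u_{j-\delta}+\psi(\delta)\le a_{j+1}+E_js_j+1\le u_{j+1}-\log(16/T_j).\]
The bound on $u_J$ follows from convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(ii)]
We may assume $a_k\le\log n$. Let $K$ be the first index with $s_K\ge1$, and put $k_0:=K+1$. If $k\le k_0$, the claim is trivial by~\eqref{eq:K}. Otherwise $k_0=O(R_k)$ and $\psi(k_0)\ge1$.

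For $k_0\le j<k$ take $T_j:=1/s_j$ and $E_{j+1}:=E_j+(1+\log(16s_j))/s_j$. Both $\sum_jT_j$ and $E_k$ are $O(R_k)$. Put $J:=k-\lceil E_k\rceil$. If $J\le k_0$ the claim is again trivial. Otherwise Lemma~\ref{lem:fast} gives a sequence with $u_J\le a_k$.

Let $t:=m-\lceil2n\sum_jT_j\rceil\ge0$. By Theorem~\ref{thm:coarse}(iii), with probability at least $1-n^{-4}$, half of the bins have $y_i^t\ge-O(k_0)$. Lemma~\ref{lem:low} then applies from step $t$ with some $\ell\ge t/n-O(k_0)$. It gives $\Gap(m)\ge\ell+J-m/n\ge k-O(R_k)$.
\end{proof}

\subsection{An Adversary Attaining $(k+\frac12-\eps)g$}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}(ii)]
It suffices to attain $(k+\frac12-O(k\eps))g$ for fixed $\eps\le\frac15$. Choose disjoint sets $S_+$ and $S_-$ of $\lfloor\eps n\rfloor$ and $\lfloor(\frac12-\eps)n\rfloor$ bins. Define targets
\[z_i:=g\Big(\one_{i\in S_+}-\one_{i\in S_-}+\frac{|S_-|-|S_+|}n\Big),\]
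which sum to zero, and let $v:=y-z$. Up to step $t:=m-\lceil2\eps n(k-1)g\rceil$, the adversary gives each comparison it controls to the bin with smaller $v_i$.

Suppose $v_i>v_j$ and yet bin $i$ wins against bin $j$. Then $y_j-y_i>g$, so $z_j-z_i>g$. This forces $j\in S_+$ and $i\in S_-$.

Sort the bins by $v$, and consider a strict drop in $v$ with $sn$ bins above it. Let $p_-n$ bins of $S_-$ lie above the drop and $p_+n$ bins of $S_+$ below it. Since $p_-\le s\le1-p_+$, concavity gives $s(1-s)\ge\min\{p_-(1-p_-),p_+(1-p_+)\}$. So
\[\frac{p_+p_-}{s(1-s)}\le\max\Big\{\frac{p_+}{1-p_-},\frac{p_-}{1-p_+}\Big\}\le\frac{1-\eps}2.\]
By~\eqref{eq:chi}, the upper $sn$ bins receive the ball with probability at most $s+2p_+p_--s(1-s)\le s-\eps s(1-s)$.

Thus Lemma~\ref{lem:drift}(i) applies with $\beta=\eps$ and $\theta=\eps/36$. Initially $|v_i|\le2g$, so $\E\sum_i\cosh(\theta v_i^t)\le3n$ provided $t\ge24ng/\eps$. Since $g\to\infty$, Markov's inequality shows that with probability $1-o(1)$, at least $\eps n/2$ bins of $S_+$ have $v_i^t\ge-\eps g$. These bins have $y_i^t\ge(\frac32-4\eps)g$.

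From step $t$ on, the adversary plays $g$-\textsc{Bounded}. Apply Lemma~\ref{lem:low} with $k_0=0$, $J=(k-1)g$ and $T_j=\eps$, taking $u_j:=\log(2/\eps)$ for $j\le0$ and $u_{j+1}:=u_j+u_{j-g}+\log(16/\eps)$. The quantity $u_j+\log(16/\eps)$ grows by a factor of at most $g+1$ every $g$ indices. So $u_J=O(g^{k-1})=o(\log n)$, and with probability $1-o(1)$,
\[\Gap(m)\ge(\tfrac32-4\eps)g+(k-1)g-2\eps kg.\qedhere\]
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:order}}

\begin{pro}\label{pro:strong}
In \RNoisy, for any $m\ge n\min\{H,\log n\}$, we have $\Gap(m)=\Omega(\min\{H,\log n\})$ with probability at least $1-n^{-2}$.
\end{pro}
\begin{proof}
Let $M:=\lfloor\min\{H,\log n\}/50\rfloor$ and $t:=m-\lceil nM/4\rceil$. If $\Gap(t)\ge M/2$, then $\Gap(m)\ge M/4-1$. Otherwise half of the bins have $y_i^t\ge-M/2$. In that case we use Lemma~\ref{lem:low} with $k_0=\lfloor H/4\rfloor$, $J=k_0+M$ and $T_j=\frac18$, so that $\log(16/T_j)<5$.

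If $\psi(k_0)<1$, then $u_j:=1+7(j-k_0)^+$ satisfies~\eqref{eq:super}, as the choice $\delta=j-k_0\le k_0$ shows. If $\psi(k_0)\ge1$, then $s_{k_0}\ge1$, and Lemma~\ref{lem:fast} with $E_j=6(j-k_0)$ gives a sequence with $u_J\le a_{k_0+7M}$. Using~\eqref{eq:convex} in the second case, we have $u_J\le\frac23\log n$ in both. So again $\Gap(m)\ge M/4-1$ with the stated probability.
\end{proof}

\begin{pro}\label{pro:weak}
There is a constant $\Lambda$ such that if $H+W\ge\Lambda^2\log n$, then in \RNoisy, for some $m$, we have $\Gap(m)=\Omega(H+W)$ with probability at least $1-n^{-1}$.
\end{pro}
\begin{proof}
Let $\Lambda$ be large, and put
\[w:=\Big\lfloor\frac{H+W}\Lambda\Big\rfloor,\qquad\kappa:=\E\,b(X_w)^-,\qquad T:=\Big\lfloor\frac w{\kappa+(\log n)/w}\Big\rfloor,\qquad m:=nT.\]
Note that $T\ge w/3$. By Theorem~\ref{thm:coarse}(ii), with probability at least $1-n^{-3}$, all load differences stay at most $40w$ up to step $m$. Let $\beta:=b(40w)^+$. We first show that
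\begin{equation}\label{eq:beta}
\beta T=O(w/\Lambda),\quad\text{with an implied constant independent of }\Lambda.
\end{equation}

If $H\ge W$, then $s_{40w}(H-1-40w)\le a_{H-1}<\log n$, so $s_{40w}\le2(\log n)/H<1$. By~\eqref{eq:s}, $\beta\le\psi(40w)\le2(\log n)/H$. Now $T\le w^2/\log n$ gives~\eqref{eq:beta}.

If $W>H$, put $w':=W-1\ge\Lambda w/3$. We may assume $\beta>0$, so that $b(d)^-=0$ for $d\ge40w$. For $d<40w$, the bounds on $F_w$ in Section~\ref{sec:prelim} give $F_{w'}(d)\le(120/\Lambda)^2F_w(d)$. The function $b(\cdot)^-$ is a non-negative combination of indicators of intervals $[0,d]$. Since $\bar b(w')<0$, it follows that
\[\beta/2\le\E\,b(X_{w'})^+<\E\,b(X_{w'})^-\le(120/\Lambda)^2\kappa.\]
Now $\kappa T\le w$ gives~\eqref{eq:beta}.

Sort the bins by load in every step. Tie-breaking does not affect the sorted load vector, so we may assume $\chi_{ij}=-b(y_i-y_j)$ for all $i<j$, recalling that $b(0)=-1$.

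\textbf{Case 1 [$\kappa<(\log n)/w$]:} Here $T\ge w^2/(3\log n)$. While all differences are at most $40w$, equation~\eqref{eq:chi} gives $\sum_{i\le k}q_i\ge\frac kn-\beta\frac{k(n-k)}{n^2}$. The right-hand side is the corresponding probability for the $(1+\beta)$-process, which uses \textsc{Two-Choice} with probability $\beta$ and a uniform bin otherwise. Switch to that process as soon as a difference exceeds $40w$. By Lemma~\ref{lem:known}(i), it then suffices to bound the gap of the $(1+\beta)$-process.

With probability $1-e^{-\Omega(n)}$, that process places at least $nT'$ balls uniformly, where $T':=T-\lceil2\beta T+1\rceil\ge T/2$. By Lemma~\ref{lem:known}(ii) and~\eqref{eq:beta}, with probability at least $1-2n^{-2}$ its gap is at least $\frac1{10}\sqrt{T'\log n}-2\beta T-2\ge w/30$.

\textbf{Case 2 [$\kappa\ge(\log n)/w$]:} Here $\kappa T\ge w/3$. Let $Q^t:=n^{-2}\sum_{i<j}|y_i^t-y_j^t|$. Bounding $|y_i-y_j|$ by $(y_1-y_i)+(y_1-y_j)$ shows that $Q^t\le\Gap(t)$. A ball in the $i$-th heaviest bin changes $Q$ by at least $(n+1-2i)/n^2$. So while all differences are at most $40w$,
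\[n\,\E[Q^{t+1}-Q^t\mid\mathfrak F^t]\ge\frac2{n^3}\sum_{i<j}(j-i)\chi_{ij}\ge\frac2{n^3}\sum_{i<j}(j-i)\,b(y_i-y_j)^--\beta.\]

Suppose $Q^t\le w/160$. The average of $|y_i|$ is at most $2Q^t$, so half of the bins lie in an interval of length $w/20$. For an integer $d\ge w/n$, cut this interval into $M:=\lceil w/(20d)\rceil\le n/4$ pieces of length at most $d$. A piece with $r$ bins contributes at least $(r^3-r)/6$ to the sum of $j-i$. By convexity and~\eqref{eq:F},
\[\sum_{i<j:\ y_i-y_j\le d}(j-i)\ge\frac16\Big(\frac{n^3}{8M^2}-n\Big)\ge\frac{n^3}{96M^2}\ge\frac{n^3}{96}F_w(d).\]
The resulting bound is trivial for $d<w/n$. Writing $b(\cdot)^-$ as a combination of indicators again, we find that the drift of $Q$ is at least $(\kappa/48-\beta)/n$ when $Q^t\le w/160$. Otherwise it is at least $-\beta/n$.

Each step changes $Q$ by at most $1/n$, and $m\le nw^2$. By the maximal form of Azuma's inequality, the martingale part of $Q$ stays within $\pm w/1000$ up to step $m$ with probability $1-e^{-\Omega(n)}$. If $Q$ exceeds $w/160$ by step $m$, then $Q^m\ge w/160-\beta T-w/500$. If not, then $Q^m\ge\kappa T/48-\beta T-w/1000$. In both cases~\eqref{eq:beta} gives $\Gap(m)\ge w/400$.
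\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(ii)]
By Proposition~\ref{pro:weak}, we may assume $H+W<\Lambda^2\log n$. If $\psi(H)\ge1$, then $W\le4H$ by Lemma~\ref{lem:bbar}. Otherwise $H\ge\log n-1$ by~\eqref{eq:s}. In both cases $H+W=O(\min\{H,\log n\})$, and Proposition~\ref{pro:strong} applies.
\end{proof}

\section{Bounds for Specific Noise Functions}\label{sec:solve}

\begin{proof}[Proof of Theorem~\ref{thm:g}]
In all three models, $\psi(\delta)=0$ for $\delta\le g$ and $\psi(\delta)=\infty$ otherwise. So $W\le4(g+1)$ and
\[a_0=\dots=a_g=1,\qquad a_{k+1}=a_k+a_{k-g}.\]
Write $\lambda=\lambda_g$. By induction, $\lambda^{k-g}\le a_k\le\lambda^k$ for $k\ge0$. Since $\lambda^g(\lambda-1)=1$ and $(1+\frac1{g+1})^g\le g+1$, we have $\lambda\ge1+\frac1{g+1}$ and hence $\lambda^{g+1}\ge2$. Therefore, for all $k$,
\[R_k\le2g+\sum_{i\ge0}\frac{\log(2+\lambda^i)}{1+\lambda^i}=O(g+1).\]
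For (i), apply Theorem~\ref{thm:gen}(i) with $k=\lceil\log_\lambda\log n\rceil+3(g+1)$, for which $a_k\ge4\log n$. For (ii), take $k=\lfloor\log_\lambda\log n\rfloor-(g+1)$. The claim is trivial if $k<1$. Otherwise $a_k\le\frac12\log n$, and Theorem~\ref{thm:gen}(ii) applies.
\end{proof}

\begin{cor}\label{cor:sharp}
Suppose that $\rho(\lceil\eps H\rceil)\to1$ as $n\to\infty$, for every fixed $\eps>0$. Then in \RNoisy, for any $m\ge nH$, we have $\Gap(m)=(1+o(1))H$ with probability $1-o(1)$. This applies in particular if $\rho$ does not depend on $n$ and $\lim_{\delta\to\infty}\rho(\delta)=1$.
\end{cor}
\begin{proof}
Fix $\eps$ and let $d:=\lceil\eps H\rceil$. Both $d$ and $\psi(d)$ tend to infinity. So $W\le4d$, $a_{2d}\ge d$, and $s_{3d}\ge\min\{a_{2d},\psi(d)\}\to\infty$. Thus $R_{2H}\le3d+o(H)$. As $\eps$ was arbitrary, $R_{2H}+W=o(H)$. Now apply Theorem~\ref{thm:gen} with $k=\lceil(1\pm\eps)H\rceil$ and use~\eqref{eq:convex}.
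\end{proof}

\begin{cor}
For every $\sigma=\sigma(n)\ge1$, the gap of \SNoisy\ is $\Theta((\sigma^2\log n)^{1/3})$, in the sense of Theorem~\ref{thm:order}. If $\sigma=o(\log n)$, then for any $m\ge n\log n$, with probability $1-o(1)$,
\[\Gap(m)=(1+o(1))\,(3\sigma^2\log n)^{1/3}.\]
\end{cor}
\begin{proof}
Here $W=1$ and $\psi(\delta)=\delta^2/\sigma^2$. We have
\[a_{4k}\ge2k\,s_{2k}\ge2k\min\{a_k,k^2/\sigma^2\}.\]
By induction this gives $a_k\ge k^2/(1600\sigma^2)$: the bound is trivial for $k<40$, and $2k^3\ge(4k+3)^2$ for $k\ge10$. Substituting it back yields $a_k=\Omega(k^3/\sigma^2)$. Hence for fixed $\eps\in(0,1)$ and all $k\ge k_0(\eps)$,
\[\frac{(k+1)^2}{\sigma^2}\ge s_k\ge\min\Big\{a_{\lfloor\eps k\rfloor},\frac{(1-\eps)^2k^2}{\sigma^2}\Big\}=\frac{(1-\eps)^2k^2}{\sigma^2}.\]
So $a_k-1=(1+o(1))k^3/(3\sigma^2)$ as $k\to\infty$, uniformly in $\sigma$, and $H=(1+o(1))(3\sigma^2\log n)^{1/3}$. Theorem~\ref{thm:order} gives the first claim. If $\sigma=o(\log n)$, then $H/\sigma\to\infty$ and $H=o(\log n)$, so Corollary~\ref{cor:sharp} gives the second.
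\end{proof}

\section{Conclusions}\label{sec:concl}

We determined the order of the gap for every noise function, and the leading constant of the worst-case gap in \GAdv\ outside a sequence of narrow windows. Two questions remain open.

First, for $g=\Theta((\log n)^{1/k})$, Theorem~\ref{thm:stairs} only places the worst-case gap between $(k+\frac12-o(1))g$ and $(k+\frac32+o(1))g$. We do not know the shape of the transition.

Second, when $H+W\gg\log n$, the lower bound of Proposition~\ref{pro:weak} is proved for one value of $m$, as are the lower bounds in~\cite{LS}. We expect it to hold for all larger $m$ as well.

\end{document}
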